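\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Singular hexagonal 3-webs with holomorphic Chern connection\\ and infinitesimal symmetries via Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{abstract}
\noindent We give a short proof of Agafonov's classification of singular hexagonal 3-web germs with holomorphic Chern connection and an infinitesimal symmetry vanishing at the singular point. At a triple root it rests on two facts:

1) such a web is determined by two functions on any transverse curve,

2) the symmetry preserves a transverse curve, and on it both functions are monomials.\\
We also settle the case of a non-vanishing symmetry, where three series must be added to the original list.
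\end{abstract}

\section{Introduction}

Consider a binary cubic form with coefficients holomorphic at the origin of $\mathbb C^2$,
\begin{equation}\label{binary}
\omega=K_3\,dy^3+K_2\,dy^2dx+K_1\,dy\,dx^2+K_0\,dx^3,\qquad \omega(0)\ne0,
\end{equation}
whose discriminant is not identically zero. Off the {\bf discriminant curve} $\Delta$, the solutions of $\omega=0$ form a 3-web. We write this equation as a cubic ODE in $p=dy/dx$. The web is {\bf singular} if $0\in\Delta$, so that the cubic has a double or a triple root at the origin. An {\bf infinitesimal symmetry} is a holomorphic vector field whose flow preserves the web. The web is {\bf hexagonal} if its Chern connection form $\gamma$, recalled in Section \ref{chern}, is closed. In general $\gamma$ has poles on $\Delta$. We study the webs for which $\gamma$ is closed and holomorphic at the origin, and say that they have an {\bf exact connection}.

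\begin{example}\label{cusp}{\rm The equation $p^3+2xp+y=0$ has $\gamma=0$ and the symmetry $2x\partial_x+3y\partial_y$. The axis $x=0$ is invariant and transverse to the web. On this axis the coefficients of the equation are $0$ and $y$.}
\end{example}

\begin{example}\label{counter}{\rm The functions $u_1=e^xy^2$, $u_2=e^xy^3$, $u_3=-u_1-u_2$ are first integrals of
$$(2p+y)(3p+y)\big((2+3y)p+y+y^2\big)=0 .$$
In the notation (\ref{sigma}) below one finds $du_i=6e^x(2+3y)\sigma_i$, so the connection is exact. The root at the origin is triple, and the symmetry $\partial_x$ does not vanish.}
\end{example}

Singular webs with an exact connection and a symmetry $X\not\equiv0$ are the subject of Agafonov's paper \cite{Ac}, which was motivated by Frobenius 3-folds. Its main result has two parts. Theorem 9 of \cite{Ac} gives eight normal forms for the case $X(0)=0$. The proof linearizes $X$ by a theorem of Saito, classifies all weighted homogeneous hexagonal webs, and selects those whose connection has no poles. The elliptic case alone requires solving polynomial systems that produce 26 basic equations. Theorem 10 of \cite{Ac} asserts that for $X(0)\ne0$ the only normal form is $y^mp^3-p=0$.

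Our aim is {\it to obtain the normal forms without passing through webs whose connection has poles}. A double root is handled directly, with no use of the symmetry. At a triple root, Example \ref{cusp} turns out to be typical. Any transverse curve is the axis $x=0$ of coordinates in which the equation is $p^3+Ap+B=0$ with
\begin{equation}\label{bous}
A_x=2B_y,\qquad B_x=-\tfrac23AA_y .
\end{equation}
This is the dispersionless Boussinesq system, and its solutions are determined by their values on the axis. If $X(0)=0$, the curve can be chosen invariant, which forces
\begin{equation}\label{data}
A(0,y)=ay^{2r},\qquad B(0,y)=by^{3r}.
\end{equation}
The seven normal forms with a triple root are just the possible cases of (\ref{data}).

In this way we prove Theorem 9 of \cite{Ac} in full, with its explicit formulas and its invariants (Theorem \ref{main}). Theorem 10 of \cite{Ac} holds at a double root (Theorem \ref{double}), but Example \ref{counter} shows that it is false as stated. The missing webs form three series, which we determine in Theorem \ref{shift}.

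Several ingredients come from earlier work. Coordinates with no quadratic term and $\gamma=0$ are obtained by the Cauchy--Kovalevskaya theorem in \cite[Lemmas 1, 2]{Ac}, although the normal forms are not derived from them. What we add is the choice of the initial curve. The constant $C$ of Lemma \ref{constant}, the cross-ratio invariant and the substitution leading to Legendre functions are also taken from \cite{Ac}. In \cite{Af}, homogeneous solutions of a system similar to (\ref{bous}) are used to realize the already known normal forms by Frobenius 3-folds.

The closest results outside web theory concern $F$-manifolds. Theorem \ref{double} is the web analogue of Hertling's decomposition theorem and of his classification in dimension two \cite[Theorems 2.11, 4.7]{He}. Basalaev and Hertling \cite[Theorem 7.1, Corollary 7.2]{BH} classify the generically semisimple 3-dimensional germs with tangent algebra $\mathbb C[z]/(z^3)$, and then single out those with an Euler field. This is the counterpart of our triple root case, and the idea of generating such structures from Cauchy data should be credited to that theory as well. None of these results is used below.

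All objects are germs at the origin, and equivalence means a local biholomorphism. Symmetries are normalized freely by constant factors. We write $\mathbb N=\{1,2,\dots\}$. References to \cite{Ac} are to its arXiv text.

\section{Chern connection and adapted coordinates}\label{chern}

Choose coordinates with $K_3(0)\ne0$, and let $p_1,p_2,p_3$ be the roots of the cubic. Put
\begin{equation}\label{sigma}
\sigma_1=(p_2-p_3)(dy-p_1dx),
\end{equation}
and define $\sigma_2,\sigma_3$ by cyclic permutation, so that $\sum\sigma_i=0$. The Chern connection form is defined off $\Delta$ by $d\sigma_i=\gamma\wedge\sigma_i$ (see \cite{Be}). The three forms $k\sigma_i$ are closed iff $\gamma=-dk/k$. Thus the connection is exact iff the forms $\theta_i=k\sigma_i$ are closed for some holomorphic $k$ with $k(0)\ne0$. This $k$ is unique up to a constant factor.

The condition does not depend on the coordinates. Indeed, take a non-vanishing holomorphic 2-form $\Omega$, factor $\omega=\omega_1\omega_2\omega_3$ locally off $\Delta$, and set
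\begin{equation}\label{theta}
\theta_1=\frac{\omega_2\wedge\omega_3}{\Omega}\,\omega_1,\qquad
\theta_2=\frac{\omega_3\wedge\omega_1}{\Omega}\,\omega_2,\qquad
\theta_3=\frac{\omega_1\wedge\omega_2}{\Omega}\,\omega_3 .
\end{equation}
These forms depend only on the ratio $\omega/\Omega$ and on the numbering of the foliations. For $\omega=k\prod(dy-p_idx)$ and $\Omega=dy\wedge dx$ they equal $k\sigma_i$. So the connection is exact iff $\omega/\Omega$ can be chosen to make the forms (\ref{theta}) closed. We always make such a choice.

We use the Cauchy--Kovalevskaya theorem in the following form. For a vector function $u$, the problem $u_x=F(x,y,u,u_y)$, $u(0,y)=u_0(y)$ with holomorphic $F$ and $u_0$ has exactly one holomorphic solution germ.

\begin{lemma}\label{adapted}
Suppose the connection is exact. Let $\varphi:(\mathbb C,0)\to(\mathbb C^2,0)$ be a curve transverse to the web, i.e., $\omega(\varphi'(0))\ne0$. Then there are coordinates in which $\varphi(y)=(0,y)$ and, up to a common non-vanishing factor,
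\begin{equation}\label{cub}
\omega=dy^3+A\,dy\,dx^2+B\,dx^3,\qquad \Omega=dy\wedge dx .
\end{equation}
\end{lemma}
{\it Proof:} Regard $\omega$ as a symmetric trilinear form. For a tangent vector $v$, define a vector $S(v)$ at the same point by
$$\Omega(w,S(v))=\omega(w,v,v)\quad\mbox{for all }w .$$
Let $\Phi(x,y)$ solve the Cauchy problem $\Phi_x=S(\Phi_y)$, $\Phi(0,y)=\varphi(y)$. Taking $w=\Phi_y$ and $w=\Phi_x$ gives
$$\Omega(\Phi_y,\Phi_x)=\omega(\Phi_y,\Phi_y,\Phi_y)\ne0,\qquad \omega(\Phi_x,\Phi_y,\Phi_y)=0 .$$
Hence $\Phi$ is a local biholomorphism, and $\Phi^*\omega$, $\Phi^*\Omega$ have the required form. \hfill$\Box$

\medskip
We call such coordinates {\bf adapted} to $\varphi$. In them $\theta_i=\sigma_i$.

\begin{lemma}\label{closed}
Consider an equation $p^3+Ap+B=0$ with $D:=4A^3+27B^2\not\equiv0$. The forms $e^\kappa\sigma_i$ are closed iff
\begin{equation}\label{kappa}
A_x+2A\kappa_x=2B_y+3B\kappa_y,\qquad B_x+3B\kappa_x=-\tfrac23A(A_y+A\kappa_y).
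\end{equation}
In particular, (\ref{bous}) holds in adapted coordinates, and every solution of (\ref{bous}) with $D\not\equiv0$ defines a web with $\gamma=0$.
\end{lemma}
{\it Proof:} Since $\sum p_i=0$ and $\sum p_i^2=-2A$, the forms
\begin{equation}\label{psi}
\psi_i=p_i\,dy+(p_i^2+\tfrac23A)\,dx
\end{equation}
satisfy $\sum\psi_i=0$ and $\sigma_1=\psi_2-\psi_3$, and so on cyclically. So the $e^\kappa\sigma_i$ are closed iff the $e^\kappa\psi_i$ are, that is, iff each root satisfies
$$2pp_y+\tfrac23A_y+(p^2+\tfrac23A)\kappa_y-p_x-p\kappa_x=0 .$$
Multiply by $3p^2+A$, and use $(3p^2+A)\,dp=-p\,dA-dB$ and $p^3=-Ap-B$. The result is
$$p\,(A_x+2A\kappa_x-2B_y-3B\kappa_y)+\big(B_x+3B\kappa_x+\tfrac23A(A_y+A\kappa_y)\big)=0 .$$
This holds for three distinct roots iff both brackets vanish. \hfill$\Box$

\section{Infinitesimal symmetries}

In this section the web is singular and its connection is exact. A symmetry $X=\xi\partial_x+\eta\partial_y$ satisfies $\mathcal L_X\omega=h\omega$, where $h$ is holomorphic because $\omega(0)\ne0$. Write also $\mathcal L_X\Omega=h_0\Omega$.

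\begin{lemma}\label{constant}
The function $C=h-h_0$ is constant, and $d(\theta_i(X))=C\theta_i$. If the root is triple and $X\not\equiv0$, then $C\ne0$. Hence at a triple root the symmetry is unique up to a constant factor.
\end{lemma}
{\it Proof:} By Cartan's formula and (\ref{theta}), $d(\theta_i(X))=\mathcal L_X\theta_i=C\theta_i$. Therefore $dC\wedge\theta_i=0$ for all $i$, and $C$ is constant.

Suppose $C=0$. Then the $\theta_i(X)$ are locally constant. The complement of $\Delta$ in a small ball is connected, so the set of values $\{\pm\theta_i(X)\}$ is the same at all its points. At a triple root all $\theta_i=k\sigma_i$ tend to zero at the origin. Thus $\theta_i(X)=0$ for all $i$, and $X=0$. The last claim follows because $C$ is linear in $X$. \hfill$\Box$

\begin{theorem}\label{double}
A web with an exact connection and a double root is equivalent to $y^mp^3-p=0$ for exactly one $m\in\mathbb N$. Each of these equations has an exact connection, and its symmetries are the linear combinations of $\partial_x$ and $(m+2)x\partial_x+2y\partial_y$.
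\end{theorem}
{\it Proof:} Let $p_1=p_2\ne p_3$ at the origin. Then $p_3$ and the symmetric polynomials in $p_1,p_2$ are holomorphic. So the closed form
$$\theta_1-\theta_2=k\big[(p_2-p_3)(dy-p_1dx)+(p_1-p_3)(dy-p_2dx)\big]$$
is holomorphic. At the origin it is a non-zero multiple of $dy-p_1dx$. Take its primitive as the new $x$, and a submersive first integral of $dy=p_3dx$ as the new $y$.

Now $\theta_3^2=g\,dy^2$, where $g\not\equiv0$ is holomorphic and $g(0)=0$. Since $\theta_3$ is closed, $g$ depends only on $y$. If $m$ is its order, then $\int_0^y\sqrt g\,dy=\frac2{m+2}\,y^{1+m/2}g_1(y)$ with $g_1$ holomorphic and $g_1(0)\neq0$. Taking $y\,g_1^{2/(m+2)}$ as the new $y$, we get
$$\theta_1-\theta_2=dx,\qquad -\theta_1-\theta_2=\theta_3=y^{m/2}dy .$$
This is the web $dy\,(y^mdy^2-dx^2)=0$. Conversely, for this cubic form and $\Omega=2\,dy\wedge dx$, formula (\ref{theta}) returns these closed forms.

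The two listed fields are symmetries, and the second has $C=m+2\ne0$. If a symmetry has $C=0$, then $\xi$ and $y^m\eta^2$ are constant by Lemma \ref{constant}, so it is a multiple of $\partial_x$. Hence the two fields span all symmetries. Finally, $m$ is an invariant, being the order of the discriminant. \hfill$\Box$

\medskip
For a triple root we work in adapted coordinates, where $h=C+\xi_x+\eta_y$. The coefficients of $dy^3$ and $dy^2dx$ in $\mathcal L_X\omega=h\omega$ give $h=3\eta_y$ and
\begin{equation}\label{sym1}
\xi_x=2\eta_y-C,\qquad \eta_x=-\tfrac23A\xi_y .
\end{equation}
The other two coefficients give
\begin{equation}\label{sym2}
X(A)=2(\eta_y-\xi_x)A-3\xi_yB,\qquad X(B)=3(\eta_y-\xi_x)B+\tfrac23\xi_yA^2,
\end{equation}
and therefore
\begin{equation}\label{XD}
X(D)=6(\eta_y-\xi_x)D .
\end{equation}

We need the classical theorem of Briot and Bouquet (\cite{BrB}; see also \cite[Theorem 1]{GT}). If $F(y,z)$ is holomorphic, $F(0,0)=0$ and $F_z(0,0)\notin\mathbb N$, then the equation $yz'=F(y,z)$ has a holomorphic solution with $z(0)=0$.

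\begin{lemma}\label{curve}
Suppose the root is triple, $X\not\equiv0$ and $X(0)=0$. Then, after scaling $X$, we have $C=1+r$ with a rational $r>0$, and $X$ is tangent to a smooth transverse curve on which it equals $y\partial_y$ in a suitable parameter $y$.
\end{lemma}
{\it Proof:} Take any adapted coordinates. Since $A(0)=B(0)=0$, equations (\ref{sym1}) show that the linear part of $X$ is
$$(w_1x+cy)\partial_x+w_2y\partial_y,\qquad\mbox{with}\quad 2w_2-w_1=C\ne0 .$$
Among the monomials of lowest degree in $D$, let $x^my^n$ have the largest $m$. Here $m+n>0$, as $D(0)=0$. Comparing the coefficients of this monomial in (\ref{XD}) gives
$$mw_1+nw_2=6(w_2-w_1).$$
If $w_2=0$, then $w_1=0$ and $C=0$, which is impossible. So we may take $w_2=1$. Then $w_1=1-r$ and $C=1+r$, where $r=\frac{m+n}{m+6}>0$.

The eigenvalues are distinct, so adding a multiple of $y$ to $x$ makes $c=0$. The triple direction is still $dy=0$. A curve $x=yz(y)$ is invariant iff
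$$yz'=F(y,z):=\frac{\xi(yz,y)}{\eta(yz,y)}-z .$$
We have $\xi(yz,y)=y\,((1-r)z+O(y))$ and $\eta(yz,y)=y\,(1+O(y))$. Thus $F$ is holomorphic and $F(0,z)=-rz$. By the Briot--Bouquet theorem there is an invariant curve tangent to the $y$-axis. On it $X=v(y)\partial_y$ with $v=y+O(y^2)$, and $\exp\int dy/v$ is the required parameter. \hfill$\Box$

\section{Weighted homogeneous ODEs}

\subsection{Monomial Cauchy data}

Put $E_r=(1-r)x\partial_x+y\partial_y$.

\begin{definition}
Let $r>0$ and $4a^3+27b^2\ne0$, where $a=0$ unless $2r\in\mathbb N$, and $b=0$ unless $3r\in\mathbb N$. We denote by $\mathcal W(r;a,b)$ the web $p^3+Ap+B=0$, where $A,B$ solve (\ref{bous}) with the data (\ref{data}).
\end{definition}

This web has a triple root, and $\gamma=0$ by Lemma \ref{closed}. It admits the symmetry $E_r$, because $t^{-2r}A(t^{1-r}x,ty)$ and $t^{-3r}B(t^{1-r}x,ty)$ solve the same Cauchy problem for all $t$ near $1$.

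\begin{theorem}\label{triple}
Suppose a web with an exact connection and a triple root has a symmetry $X\not\equiv0$ with $X(0)=0$. Then the web and the symmetry are equivalent to some $\mathcal W(r;a,b)$ and $E_r$.
\end{theorem}
{\it Proof:} Take coordinates adapted to the parametrized curve of Lemma \ref{curve}. The components of $X$ solve (\ref{sym1}) with $C=1+r$, $\xi(0,y)=0$ and $\eta(0,y)=y$. So do the components of $E_r$. By uniqueness, $X=E_r$. Now (\ref{sym2}) reads $X(A)=2rA$, $X(B)=3rB$, and restriction to $x=0$ gives (\ref{data}). The integrality conditions hold because $A$ and $B$ are holomorphic.

It remains to exclude $4a^3+27b^2=0$. In that case $a=-3c^2$ and $b=2c^3$, where $c=0$ or $r\in\mathbb N$. Let $H$ solve $H_x=-2HH_y$, $H(0,y)=cy^r$. Then $(-3H^2,2H^3)$ solves (\ref{bous}) with the same data as $(A,B)$, and so equals $(A,B)$. This gives $D\equiv0$, a contradiction. \hfill$\Box$

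\subsection{Invariants}

By Lemma \ref{constant} and Theorem \ref{double}, a symmetry vanishing at the origin is unique up to a factor. So the ratio $[w_1:w_2]$ of its eigenvalues, called the {\bf weights}, is an invariant of the web. Here $w_1$ belongs to the triple direction, or to the simple direction if the root is double.

Following \cite{Ac}, write
$$(\xi\,dy-\eta\,dx)\,\omega=a_4dy^4+4a_3dy^3dx+6a_2dy^2dx^2+4a_1dy\,dx^3+a_0dx^4,$$
and form the classical invariants of this quartic,
$$i=a_0a_4-4a_1a_3+3a_2^2,\qquad j=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_4a_1^2-a_0a_3^2 .$$
The ratio $[i^3:j^2]$ is unchanged by linear substitutions and by scaling of the quartic. Let $J$ be its limit at the origin, taken off $\Delta$, when this limit exists.

\begin{lemma}\label{J}
Suppose an equation $p^3+Ap+B=0$ admits the symmetry $E_r$ with $r\ge1$ and satisfies (\ref{data}) with $4a^3+27b^2\ne0$. Then $J=[-4a^3:b^2]$. The coordinates need not be adapted.
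\end{lemma}
{\it Proof:} By homogeneity, $A=y^{2r}\alpha(t)$ and $B=y^{3r}\beta(t)$, where $t=xy^{r-1}$ and $\alpha,\beta$ are holomorphic with $\alpha(0)=a$, $\beta(0)=b$. For $dy=y^rq\,dx$ the quartic is proportional to
$$(1+(r-1)tq)(q^3+\alpha q+\beta).$$
At the origin $t\to0$, and this tends to $q^3+aq+b$, which has $i=-a/4$ and $j=-b/16$. \hfill$\Box$

\begin{theorem}\label{inv}
The number $r$ and the ratio $[a^3:b^2]$ form a complete set of invariants of the webs $\mathcal W(r;a,b)$.
\end{theorem}
{\it Proof:} The substitution $x\to cx$ preserves (\ref{bous}) and $E_r$, and replaces $(a,b)$ by $(c^2a,c^3b)$. So $r$ and $[a^3:b^2]$ determine the web. Conversely, the weights $[1-r:1]$ determine $r$. If $r\notin\mathbb N$, only one of $2r$, $3r$ is an integer, so $r$ determines $[a^3:b^2]$. If $r\in\mathbb N$, apply Lemma \ref{J}. \hfill$\Box$

\section{Normal forms of webs with holomorphic Chern connection}

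The case $X(0)=0$ is now classified. It remains to recognize the webs $\mathcal W(r;a,b)$ in Agafonov's list.

\begin{theorem}\label{main}
Suppose a singular web (\ref{binary}) has an exact connection and a symmetry $X\not\equiv0$ with $X(0)=0$. Then the equation and the symmetry are equivalent to one of the following:
$$
\begin{array}{lll}
1)& y^mp^3-p=0, & (m+2)x\partial_x+2y\partial_y,\\[2pt]
2)& p^3+2xp+y=0, & 2x\partial_x+3y\partial_y,\\[2pt]
3)& (p-\frac23x)(p^2+\frac23xp+y-\frac29x^2)=0, & x\partial_x+2y\partial_y,\\[2pt]
4)& p^3+4x(y-\frac49x^3)p+y^2+\frac{64}{81}x^6-\frac{32}9yx^3=0, & x\partial_x+3y\partial_y,\\[2pt]
5)& p^3+xy^2p+\frac2{\sqrt{27}}x^{\frac32}y^3\cot\big(\frac4{\sqrt3}x^{\frac32}\big)=0, & y\partial_y,\\[2pt]
6)& p^3+y^2p-\frac2{\sqrt{27}}y^3\tan(2\sqrt3x+z_0)=0, & y\partial_y,\\[2pt]
7)& p^3+y^{m+3}p+y^{\frac{3m+9}2}U\big((m+1)xy^{\frac{m+1}2}\big)=0, & (m+1)x\partial_x-2y\partial_y,\\[2pt]
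8)& p^3+xy^{m+3}p-x^{\frac32}y^{\frac{3m+9}2}\big/V\big(\frac23(m+1)x^{\frac32}y^{\frac{m+1}2}\big)=0, & (m+1)x\partial_x-3y\partial_y.
\end{array}
$$
Here $m$ is an integer, with $m\ge1$ in 1) and $m\ge0$ in 7), 8), and $\cos z_0\ne0$. The functions $U(T)$ and $V(T)$ are given parametrically by $T=3\sqrt3\,Lf'(z)/f(z)$ and
$$
\begin{array}{lll}
U=-\frac2{3\sqrt3}\tan z, & f=\cos^\mu z\,\big[C_1P^\mu_\nu(\sin z)+C_2Q^\mu_\nu(\sin z)\big], & L=-\frac{2(m+3)}{m+1},\\[5pt]
V=-\frac{3\sqrt3}2\tan z, & f=\sin^\mu z\;P^\mu_\nu(\cos z), & L=-\frac{5m+17}{3(m+1)},
\end{array}
$$
where $P^\mu_\nu,Q^\mu_\nu$ are the Legendre functions with $\mu=\frac12(1-\frac1{3L})$, $\nu=\frac12(\frac1L-1)$. For $V$, the parameter $z$ is near $0$. For $U$, it is near $z_0$, the constants $C_1,C_2$ are chosen so that $f(z_0)\ne0=f'(z_0)$, and $z_0=0$ if $m$ is even.

All these equations have an exact connection. The root multiplicity, the weights and, for 5)--8), the invariant $J$ determine the equivalence class. In 6) and 7) the class depends on $z_0$ exactly through $\tan^2z_0$, so the sign of $z_0$, and of $U(0)$, may be chosen freely.
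\end{theorem}
{\it Proof:} A double root gives 1), by Theorem \ref{double}. Equation 3) expands to $p^3+(y-\frac23x^2)p-\frac23xy+\frac4{27}x^3=0$, and one sees by differentiation that 2), 3), 4) satisfy (\ref{bous}). In the Appendix we check by substitution that 5)--8) have holomorphic coefficients and satisfy (\ref{kappa}) with a holomorphic $\kappa$. Setting $x=0$ in 2)--8) gives data of the form (\ref{data}):
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
\mbox{form}&2)&4)&5)&8)&3)&6)&7)\\ \hline
r&\frac13&\frac23&1&\frac{m+4}3&\frac12&1&\frac{m+3}2\\ \hline
a&0&0&0&0&1&1&1\\ \hline
b&1&1&\ne0&\ne0&0&-\frac2{\sqrt{27}}\tan z_0&-\frac2{\sqrt{27}}\tan z_0\\ \hline
\end{array}
$$
Each equation is equivalent to $\mathcal W(r;a,b)$ with these values. For 2)--4) this is the definition. For 5)--8) it follows from Theorems \ref{triple} and \ref{inv} and Lemma \ref{J}.

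The first four entries cover all webs with $a=0$, since there $3r\in\mathbb N$. The last three cover all webs with $a\ne0$. Indeed, there $2r\in\mathbb N$, we may scale $a$ to $1$, and the only values omitted by the tangent are $\pm\sqrt{-1}$, which correspond to $4+27b^2=0$. Theorems \ref{triple} and \ref{inv} now give all the claims. \hfill$\Box$

\medskip
\noindent{\bf Remark.} In \cite{Ac} the function $f$ defining $U$ is printed with the factor $\cos^{-\mu}z$. The computation in the Appendix shows that the exponent should be $\mu$.

\medskip
Now let $X(0)\ne0$. For a double root the answer is Theorem \ref{double}. A triple root is excluded in Case 4 of the proof of \cite[Theorem 10]{Ac}, on the ground that first integrals $u_i=e^{Cx}v_i(y)$ with zero sum must define the same foliation. Example \ref{counter} shows that they need not. The correct statement is the following.

\begin{theorem}\label{shift}
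Suppose a web with an exact connection and a triple root has a symmetry with $X(0)\ne0$. Then in suitable coordinates $X=\partial_x$, and the web has the first integrals $e^x(g_i-g_j)$, where $g_1,g_2,g_3$ are the roots of $g^3+M(y)g+N(y)=0$ and
$$
\begin{array}{rlll}
9)& M=y^n,& N=by^{\frac{3n}2}+y^{2n-2},& n\ge5,\ \ 4+27b^2\ne0,\ \ b=0\mbox{ for odd }n;\\[2pt]
10)& M=y^4,& N=by^6+y^n,& n\ge7,\ \ 4+27b^2=0;\ \mbox{ or}\\[2pt]
11)& M=y^{n-2},& N=y^n,& n\ge7.
\end{array}
$$
All these webs satisfy the hypotheses. The only equivalence between them is $b\to-b$.
\end{theorem}
{\it Proof:} $\bullet$ {\it First integrals.} Scale $X$ so that $C=1$. By Lemma \ref{constant}, the functions $u_i=\theta_i(X)$ satisfy $du_i=\theta_i$ and $X(u_i)=u_i$. In adapted coordinates put $\lambda_i=\psi_i(X)$, with $\psi_i$ from (\ref{psi}). Then $\sum\lambda_i=0$ and $u_1=\lambda_2-\lambda_3$, and so on cyclically. Hence $X(\lambda_i)=\lambda_i$. The elementary symmetric functions of the $\lambda_i$ are holomorphic and vanish at the origin. In coordinates with $X=\partial_x$ we therefore have $\lambda_i=e^xg_i(y)$, where the $g_i$ are the roots of a cubic $g^3+Mg+N$ with
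\begin{equation}\label{MN}
M(0)=N(0)=0,\qquad R:=2MN'-3M'N\not\equiv0 .
\end{equation}
The last condition says that $e^{2x}M$ and $e^{3x}N$ are independent, as $u_1$ and $u_2$ are.

\smallskip
$\bullet$ {\it Exactness.} Conversely, take any holomorphic $M,N$ satisfying (\ref{MN}). Then $M,N\not\equiv0$ and $N^2/M^3$ is not constant, so $\delta:=4M^3+27N^2\not\equiv0$. Put $v_1=g_2-g_3$, and so on cyclically, and let $u_i=e^xv_i$ and $W=v_2'v_3-v_2v_3'$. The formulas for the discriminant and for the Jacobian of the elementary symmetric functions give
$$(v_1v_2v_3)^2=-\delta,\qquad v_1v_2v_3\,W=\pm3R .$$
The $v_i$ are non-zero Puiseux series of positive order. So the slopes $p_i=-v_i/v_i'$ are $O(y)$, and they are distinct because $W\not\equiv0$. Their symmetric functions are single-valued and bounded, hence holomorphic. We obtain a web (\ref{binary}) with a triple root and the symmetry $\partial_x$.

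From $du_i=e^xv_i'(dy-p_idx)$ we get $du_i=k\sigma_i$ with $k=e^xv_1'v_2'v_3'/W$. This $k$ does not depend on the numbering of the roots, so $e^{-x}k$ is a meromorphic function of $y$. Its order is $\operatorname{ord}\delta-\operatorname{ord}R-3$. Since $\gamma=-dk/k$, the connection is exact iff
\begin{equation}\label{ord}
\operatorname{ord}\delta=\operatorname{ord}R+3 .
\end{equation}

$\bullet$ {\it Normalization.} We may reparametrize $y$. We may also replace $(M,N)$ by $(h^2M,h^3N)$ for any non-vanishing $h(y)$, by adding a function of $y$ to $x$ and scaling the integrals. The second operation preserves $N^2/M^3$.

Suppose $3\operatorname{ord}M\le2\operatorname{ord}N$, and let $l=\operatorname{ord}M$. Choose $y$ so that $N/M^{3/2}=b+y^s$ with $s>0$. Here $b=0$ for odd $l$, and the other branch of the square root gives $-b$. Then choose $h$ so that
$$M=y^l,\qquad N=y^{3l/2}(b+y^s).$$
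We find $R=2s\,y^{5l/2+s-1}$ and $\delta=y^{3l}\big(4+27(b+y^s)^2\big)$. If $4+27b^2\ne0$, condition (\ref{ord}) reads $s=l/2-2$, which gives 9). If $4+27b^2=0$, it reads $l=4$, which gives 10).

Suppose $3\operatorname{ord}M>2\operatorname{ord}N$. Choose $y$ so that $M^3/N^2$ is a power of $y$, and then $h$ so that $M=y^l$, $N=y^n$. Condition (\ref{ord}) reads $2n=l+n+2$. Together with $3l>2n$, this gives 11).

\smallskip
$\bullet$ {\it Invariants.} The symmetry with $C=1$ is unique, so the web determines the $\lambda_i$ up to numbering and a common constant factor. Hence the orders of $M$, $N$, $\delta$ and the value of $N^2/M^3$ at $y=0$ are invariants. They determine the series, the number $n$ and $b^2$. \hfill$\Box$

\section{Concluding remarks}

\subsection{Dimension of the symmetry algebra}
For a singular web with an exact connection the symmetry algebra has dimension 2 for the form 1), dimension 1 for the forms 2)--11), and is trivial otherwise. The new series are already visible inside the old list. At a point $(x_0,0)$ with small $x_0\ne0$, the webs 7) and 8) have a triple root and a non-vanishing symmetry.

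\subsection{Connections with poles}
The paper \cite{Ac} also lists, as a by-product, the weighted homogeneous hexagonal webs whose connection has poles. We neither use nor reprove that list. Lemma \ref{adapted} does not apply to those webs, since it needs $\omega/\Omega$ to be holomorphic and non-zero at the origin.

\section{Appendix: verification of the forms 5)--8)}

Take $r$ from the table, and put $s=r-1$ and $t=xy^s$. Let $\varepsilon=0$ for 6), 7) and $\varepsilon=1$ for 5), 8). All four equations have $A=y^{2r}\alpha(t)$ and $B=y^{3r}\beta(t)$ with
$$\alpha=t^\varepsilon,\qquad \beta=t^{3\varepsilon/2}G,\qquad G\mbox{ a function of }\tau=t^{1+\varepsilon/2}.$$
For $\kappa=\kappa(t)$, system (\ref{kappa}) becomes
\begin{equation}\label{two}
\begin{aligned}
(2\alpha-3st\beta)\,\kappa'&=6r\beta+2st\beta'-\alpha',\\
(9\beta+2st\alpha^2)\,\kappa'&=-3\beta'-4r\alpha^2-2st\alpha\alpha' .
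\end{aligned}
\end{equation}
These two equations for $\kappa'$ are proportional iff
$$2r(4\alpha^3+27\beta^2)+(3+2s^2t^2\alpha)(2\alpha\beta'-3\alpha'\beta)+st(2\alpha^2\alpha'+9\beta\beta')=0,$$
that is, iff
\begin{equation}\label{G}
(2+\varepsilon)(6+4s^2\tau^2+9s\tau G)\frac{dG}{d\tau}=-(4r+\varepsilon s)(4+27G^2).
\end{equation}

$\bullet$ {\it Forms 5) and 6).} Here $r=1$ and $s=0$. Equation (\ref{G}) is satisfied by $G=\frac2{\sqrt{27}}\cot(\frac4{\sqrt3}\tau)$ for $\varepsilon=1$, and by $G=-\frac2{\sqrt{27}}\tan(2\sqrt3\tau+z_0)$ for $\varepsilon=0$.

\smallskip
$\bullet$ {\it Forms 7) and 8).} Here $G=U(T)$ and $G=-1/V(T)$ respectively, with $T=2s\tau$. Equation (\ref{G}) becomes
\begin{equation}\label{GT}
(12+2T^2+9TG)\frac{dG}{dT}=L(4+27G^2),\qquad L=-\frac{4r+\varepsilon s}{(2+\varepsilon)s},
\end{equation}
and these are the values of $L$ in Theorem \ref{main}. Put $c=\frac1{3L}$, so that $-\frac15<c<0$. Suppose
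\begin{equation}\label{lin}
f''-c\tan z\,f'+2c^2f=0 .
\end{equation}
Then $T=3\sqrt3Lf'/f$ and $G=-\frac2{3\sqrt3}\tan z$ satisfy
$$\frac{dT}{dz}=-\frac c{2\sqrt3}(12+2T^2+9TG),\qquad \frac{dG}{dz}=-\frac1{6\sqrt3}(4+27G^2),$$
which gives (\ref{GT}). Since $2\mu+c=1$ and $\nu(\nu+1)=\frac14(9c^2-1)$, the substitution $f=\cos^\mu z\cdot g$ turns (\ref{lin}) into
$$g''-\tan z\,g'+\big(\nu(\nu+1)-\mu^2/\cos^2z\big)g=0 .$$
This is Legendre's equation in the variable $\zeta=\sin z$. Its solutions $P^\mu_\nu$, $Q^\mu_\nu$ (in Ferrers' normalization) are independent, since their Wronskian is $\Gamma(1+c)/\big(\Gamma(2c)(1-\zeta^2)\big)\ne0$; see \cite[\S14.2]{DL}. So $C_1,C_2$ can be chosen as required. At $z_0$ we then have $T=0$ and $dT/dz\ne0$, and $U$ is a holomorphic solution of (\ref{GT}). If $z_0=0$, then $f$ is even and $U$ is odd.

For $V$, shift $z$ by $\pi/2$. Then $G=\frac2{3\sqrt3}\cot z=-1/V$, and (\ref{lin}) becomes $f''+c\cot z\,f'+2c^2f=0$. By \cite[\S14.3]{DL}, its solution
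$$f=\sin^\mu z\,P^\mu_\nu(\cos z)=\frac{(1+\cos z)^\mu}{\Gamma(1-\mu)}\;{}_2F_1\Big(\nu+1,-\nu;1-\mu;\frac{1-\cos z}2\Big)$$
is even, holomorphic and non-zero at $z=0$. The equation gives $(1+c)f''(0)=-2c^2f(0)\ne0$. Hence $T$ is an odd local coordinate, and $V(T)$ is odd with a simple zero at $0$.

\smallskip
$\bullet$ {\it Holomorphy.} Let $\varepsilon=0$. The first equation of (\ref{two}) defines a holomorphic $\kappa(t)$, and the second follows from (\ref{G}). If $r$ is an integer, then $t$ is a monomial in $x,y$. Otherwise $\beta$ is odd and $\kappa$ is even, while $t^2$ and $y^{3r}t$ are monomials. In both cases $B$ and $\kappa$ are holomorphic in $x,y$.

Let $\varepsilon=1$. Then $G$ is odd with a simple pole at $0$. So $\beta=\tau G$ is a holomorphic function of the monomial $\tau^2=t^3$, and $\beta(0)\ne0$. The second equation of (\ref{two}) expresses $t\kappa'$ as a holomorphic function of $t^3$ vanishing at $0$, and the first follows from (\ref{G}). Again $B$ and $\kappa$ are holomorphic in $x,y$.

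\begin{thebibliography}{9}

\bibitem{Ac} S.I. Agafonov, Local classification of singular hexagonal 3-webs with holomorphic Chern connection and infinitesimal symmetries, arXiv:1105.1402; {\it Geom. Dedicata} 176 (2015), 87--115.

\bibitem{Af} S.I. Agafonov, Frobenius 3-folds via singular flat 3-webs, {\it SIGMA} 8 (2012), 078.

\bibitem{BH} A. Basalaev, C. Hertling, 3-dimensional $F$-manifolds, arXiv:2012.11443.

\bibitem{Be} W. Blaschke, {\it Einf\"uhrung in die Geometrie der Waben}, Birkh\"auser, Basel, 1955.

\bibitem{BrB} C. Briot, J.-C. Bouquet, Recherches sur les propri\'et\'es des fonctions d\'efinies par des \'equations diff\'erentielles, {\it J. \'Ecole Polytechnique}, Cah. 36 (1856), 133--198.

\bibitem{GT} R. G\'erard, H. Tahara, Nonlinear singular first order partial differential equations of Briot--Bouquet type, {\it Proc. Japan Acad. Ser. A} 66 (1990), 72--74.

\bibitem{He} C. Hertling, {\it Frobenius Manifolds and Moduli Spaces for Singularities}, Cambridge University Press, 2002.

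\bibitem{DL} F.W.J. Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
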